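\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
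\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{claimproof}{\par\noindent\textit{Proof.}}{\hfill$\blacksquare$\par\medskip}
\numberwithin{equation}{section}

\title[Non-quasi-$F$-split klt fourfolds]{Non-quasi-$F$-split klt fourfolds come from supersingular surfaces in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In large characteristic, we prove that a log Fano threefold with standard coefficients, or a klt fourfold singularity admitting a plt blow-up, is quasi-$F$-split unless it comes from a supersingular K3 or abelian surface.
\end{abstract}

\subjclass[2020]{14E30, 13A35, 14J45}
\keywords{quasi-$F$-split, klt singularity, supersingular surface}
\maketitle

\section{Introduction}
One would like klt singularities of large characteristic to carry some kind of Frobenius splitting. In dimension two they are $F$-pure for $p>5$ \cite{Har98}. In dimension three $F$-purity fails in every characteristic \cite{CTW18}, but Yobuko's quasi-$F$-splitting \cite{Yob19} repairs the failure: $\Q$-factorial klt threefold singularities are quasi-$F$-split for $p>41$, and therefore lift modulo $p^2$ \cite{KTT1,KTT2}. In dimension four, Takamatsu and Yoshikawa \cite{TY26} used supersingular quartic surfaces to construct canonical singularities that are not quasi-$F$-split, in every characteristic.

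In this paper, we prove that supersingular surfaces are the only source of such examples in large characteristic.

A log Fano pair $(X,\Delta)$ is \emph{weakly exceptional} if $(X,\Delta+D)$ is lc for every effective $D\sim_\Q-(K_X+\Delta)$. We say that a three-dimensional log Fano pair is \emph{of supersingular type} if it is weakly exceptional and there are a projective birational model $Y$ of $X$ and a prime divisor $Z\subset Y$ with the following properties.
\begin{itemize}
\item The map $Y\dashrightarrow X$ contracts no divisor except possibly $Z$.
\item The pair $(Y,Z+\Delta_Y)$ is plt and $K_Y+Z+\Delta_Y\sim_\Q0$, where $\Delta_Y$ is the strict transform of $\Delta$ with $Z$ removed.
\item The index-one cover of $(Z,\operatorname{Diff}_Z\Delta_Y)$ is a supersingular abelian surface, or its minimal resolution is a supersingular K3 surface.
\end{itemize}
A \emph{plt blow-up} of a closed point $x\in(X,\Delta)$ is a projective birational morphism $\pi\colon Y\to X$, an isomorphism away from $x$, such that $S=\pi^{-1}(x)$ is a normal prime divisor, $-S$ is $\pi$-ample, and $(Y,S+\pi_*^{-1}\Delta)$ is plt. Adjunction gives a log Fano pair $(S,\Delta_S)$.

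There is an integer $p_0$ such that the following three theorems hold over every algebraically closed field of characteristic $p>p_0$.

\begin{theoremA}[Theorem \ref{local}]\label{A}
Let $x\in(X,\Delta)$ be a four-dimensional klt singularity with standard coefficients that admits a plt blow-up. If $(X,\Delta)$ is not quasi-$F$-split at $x$, then $(S,\Delta_S)$ is of supersingular type.
\end{theoremA}

\begin{theoremA}[Theorem \ref{global}]\label{B}
A three-dimensional log Fano pair with standard coefficients is quasi-$F$-split or of supersingular type.
\end{theoremA}

\noindent
In particular, outside the supersingular case, these varieties and singularities lift modulo $p^2$ \cite{Yob19,AZ21}. To pass from Theorem \ref{B} to Theorem \ref{A} we need local inversion of adjunction. This is false for quasi-$F$-splittings in general (see \cite[\S1.1]{KTT1}), but it holds along klt threefolds.

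\begin{theoremA}[Theorem \ref{inversion}]\label{C}
Let $(Y,S+\Delta)$ be a four-dimensional pair with standard coefficients, where $S$ is a normal $\Q$-Cartier prime divisor. If $(S,\operatorname{Diff}_S\Delta)$ is klt, then $(Y,\Delta)$ is quasi-$F$-split at every point of $S$.
\end{theoremA}

Theorem \ref{B} is a three-dimensional counterpart of the results on log del Pezzo surfaces in \cite{CTW17,KTT1}; for smooth Fano threefolds see \cite{Tan26}. We rely on the boundedness and vanishing theorems for threefolds in the recent preprints of Liu and Jiang, recalled in Theorem \ref{input}. Jiang also uses the Witt vector cohomology of boundary strata, in his proof of vanishing, and Case 1 of Proposition \ref{nonbig} is close to that idea. Proposition \ref{antinef} is a variant of the inversion of adjunction along anti-semiample divisors in \cite{KTT1}. The main new difficulty is that a threefold $S$ need not be $F$-pure. We treat its bad points by weighted blow-ups, along which a Hilbert function increases. This leads to elliptic fibrations, which we control by Igusa's differential equation for the Hasse invariant \cite{Igu58}.

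\begin{example}
Let $f$ define a smooth supersingular quartic $Z\subset\P^3$, and let $m$ be large and odd. The blow-up of $\{f+t^m=0\}$ with weights $(m,m,m,m,4)$ is a plt blow-up with $(S,\Delta_S)=(\P^3,(1-\frac1m)Z)$. By \cite{TY26}, the singularity is not quasi-$F$-split for suitable $f$ and $m$. Hence the exceptions in Theorems \ref{A} and \ref{B} occur for every $p>p_0$.
\end{example}

\begin{remark}
Plt blow-ups always exist in characteristic zero \cite{Xu14}. We assume their existence in Theorem \ref{A}, and use neither resolution nor the minimal model program for fourfolds. The constant $p_0$ is not explicit. We do not decide which pairs of supersingular type are quasi-$F$-split.
\end{remark}

\section{Preliminaries}

\begin{notation}
The ground field $k$ is algebraically closed, and its characteristic $p$ exceeds an absolute constant, which we enlarge finitely many times. Divisors have rational coefficients, $\cO(D)=\cO(\fl D)$, and $D\sim D'$ means that $D-D'$ is principal. Log discrepancies are denoted by $A_{X,\Delta}(\cdot)$.

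Boundaries named $\Delta$ or $\Theta$ are \emph{standard}: their coefficients are $1$ or $1-\frac1m$ with $m\ge1$. A divisor $D$ on $(X,\Theta)$ is \emph{admissible} if its coefficient lies in $\frac1m\Z$ along each prime divisor that has coefficient $1-\frac1m$ in $\Theta$. Admissible divisors form a group containing $K_X+\Theta$, and they satisfy $\{D\}\le\Theta$.

A projective lc pair $(X,\Theta)$ is \emph{of Fano type} if for every $t>0$ there is a klt log Fano pair $(X,B)$ with $B\ge\Theta-t\fl\Theta$. An \emph{$N$-complement} is a boundary $B\ge\Theta$ such that $(X,B)$ is lc and $N(K_X+B)\sim0$.
\end{notation}

\begin{theorem}[{\cite{Liu26}, \cite[Theorems 1.1--1.3]{Jia26}}]\label{input}
There is an even integer $N$ such that the following hold, for large $p$, for projective varieties $X$ of Fano type of dimension at most three.
\begin{enumerate}
\item If $(X,\Theta)$ is lc and $-(K_X+\Theta)$ is nef, then $(X,\Theta)$ has an $N$-complement.
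\item For each $\eta>0$, the $X$ underlying $\eta$-lc weak log Fano pairs are fibres of one projective family over a scheme of finite type over $\Z$.
\item If $(X,B)$ is klt, $D$ is an integral $\Q$-Cartier divisor and $D-(K_X+B)$ is nef and big, then $H^i(X,\cO(D))=0$ for $i>0$.
\end{enumerate}
\end{theorem}

The references treat threefolds; lower dimensions follow by taking products with $\P^1$. In dimension at most three we also use freely the minimal model program (MMP), the base point free theorem, and normality and inversion of adjunction for plt centres \cite{HX15,Bir16,BW17}, the connectedness theorem \cite{NT20}, the existence of plt blow-ups \cite{GNT19}, and the results of \cite{ABL22,BK23}. By the latter, birational relative vanishing holds, and $\cO(L)$ is Cohen--Macaulay for every admissible $\Q$-Cartier divisor $L$ on a dlt pair.

Let $(X,\Theta)$ be dlt and of Fano type, of dimension $d\le3$, and let $L$ be nef and admissible. Applying (3) and duality on a small $\Q$-factorialization gives
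\begin{equation}\label{van}
H^i(\cO(L))=0\ \ (i>0),\qquad H^i(\cO(-L))=0\ \ (i<d,\ L\text{ big}).
\end{equation}

\begin{lemma}[cf.\ \cite{CTW17}]\label{bounded}
Fix $\eta>0$ and a finite set $I\subset[0,1)\cap\Q$. For $p$ large in terms of $\eta$ and $I$, the $\eta$-lc log Fano pairs $(X,B)$ of dimension at most three with coefficients in $I$ are globally $F$-regular, and their volumes lie in a fixed finite set.
\end{lemma}

\begin{proof}
By Theorem \ref{input}(2), $X$ has a very ample divisor of bounded degree, and then $B$ has bounded degree. By noetherian induction, we may assume that our pairs are dense in a family over an integral base dominating $\Spec\Z$, and that the family has a simultaneous log resolution. The discrepancies are determined by intersection numbers with finitely many contracted curves, which spread out from the generic fibre. So they are constant. Thus the geometric generic fibre is numerically $\Q$-Gorenstein and numerically klt. It is klt by the MMP and the base point free theorem in characteristic zero, and it is log Fano since ampleness is open. Shrink the base and apply \cite[Theorem 1.2]{SS10} and \cite{PSZ18}.
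\end{proof}

\begin{notation}\label{witt}
Let $Y$ be normal of dimension $d$ and projective over a local ring $R$ with residue field $k$, where $R$ is complete or essentially of finite type over $k$. We write $H^i$ for cohomology with support in the closed fibre. The sheaf $W_n\cO(D)$ consists of the Witt vectors $(f_0,\dots,f_{n-1})$ with $f_j\in\cO(p^jD)$. The symbol $\eps$ in a divisor stands for a positive number that is sufficiently small in terms of $n$.

We call $D$ \emph{$n$-good} if every element of the kernel of
\[
F\colon H^d(W_n\cO(D))\to H^d(W_n\cO(pD))
\]
has zero image in $H^d(\cO(D))$; we call this image its \emph{first component}. Let $Q_{D,n}$ be the pushout of $F\colon W_n\cO(D)\to F_*W_n\cO(pD)$ along $W_n\cO(D)\to\cO(D)$. By duality, $D$ is $n$-good if and only if every homomorphism $\cO(D)\to\omega_Y$ extends to $Q_{D,n}$. \emph{Good} means $n$-good for some $n$. Set
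\[
\cK(D):=\ker\Bigl(F\colon\varprojlim_nH^d(W_n\cO(D))\to\varprojlim_nH^d(W_n\cO(pD))\Bigr).
\]

The pair $(Y,\Theta)$ is \emph{$n$-quasi-$F$-split} if $K_Y+\Theta-\eps\fl\Theta$ is $n$-good, and \emph{$F$-split} if this holds with $n=1$. When $\fl\Theta=0$, this is the definition of \cite[\S3]{KTT1}. The description by $Q_{D,n}$ shows that the property is open on the base and descends along birational contractions.
\end{notation}

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $(Y,\Theta)$ is $n$-quasi-$F$-split and $\{D\}\le\Theta$, then $D$ is $n$-good.
\item If $D$ is not good, then $\cK(D)\ne0$.
\item Let $(Y,\Theta)$ be $\Q$-factorial and of Fano type, with $d\le3$. The groups $H^d(W_n\cO(D))$ for admissible $D$ are unchanged by small modifications, and by pulling back along an extremal divisorial contraction $\pi\colon Y\to Y'$. Consequently, $n$-quasi-$F$-splitting ascends along a $-(K_Y+\Theta)$-MMP, and along birational morphisms for which $K_Y+\Theta$ and $\fl\Theta$ are pull-backs. The same holds locally over a base.
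\end{enumerate}
\end{lemma}

\begin{proof}
(1) A nonzero class in $H^d(\cO(D))$ survives under some $\varphi\colon\cO(D)\to\omega_Y$. Multiplication by the Teichm\"uller lift $[\varphi]$ maps $W_n\cO(D)$ to $W_n\cO(K_Y+\{D\})$ and preserves the kernel of $F$.

(2) The kernels of $F$ at finite level are Artinian, so they satisfy the Mittag-Leffler condition.

(3) For a small contraction use the Leray spectral sequence. Let $E$ be the exceptional divisor of $\pi$, and let $D'$ be admissible on $Y'$. Write $\{\pi^*D'\}=D_1+cE$ with $E\not\subset\operatorname{Supp}D_1$, and choose a log Fano boundary $B\ge D_1$. Then
\[
\fl{\pi^*D'}-(K_Y+B-D_1)\equiv_\pi-(K_Y+B)-cE
\]
is $\pi$-ample. So $R\pi_*\cO(\pi^*D')=\cO(D')$, which proves the first assertion. In a $-(K_Y+\Theta)$-MMP we have $K_Y+\Theta-\eps\fl\Theta\le\pi^*(K_{Y'}+\Theta'-\eps\fl{\Theta'})$. This inclusion induces an isomorphism on first components, and the rest follows.
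\end{proof}

\section{Adjunction}

In this section, $K_Y+\Theta$ and the components of $\fl\Theta$ are $\Q$-Cartier, $S$ is a normal component of $\fl\Theta$, and $(Y,\Theta)$ is dlt or toroidal at the codimension one points of $S$. The different $\Theta_S$ is then standard.

Let $D$ be admissible and $\Q$-Cartier, with integral coefficient along $S$. Then $D|_S$ is admissible and is defined up to $\sim$. The sheaves $\cO(D)/\cO(D-S)$ and $\cO_S(D|_S)$ agree in codimension one (cf.\ \cite[Lemma 5]{BK23}), so they are equal if $\cO(D)$ and $\cO(D-S)$ are Cohen--Macaulay. When this holds for all $p^jD$, we get exact sequences
\begin{equation}\label{res}
0\to W_n\cO(D-\eps S)\to W_n\cO(D)\to W_n\cO_S(D|_S)\to0,
\end{equation}
compatible with $F$ and $V$. Let $\partial$ denote their connecting maps.

\begin{lemma}\label{wall}
Assume that $(S,\Theta_S)$ is quasi-$F$-split. Let $D$ be admissible and $\Q$-Cartier, put $D_\lambda=D+\lambda S$, and assume that all $\cO(p^jD_\lambda)$ are Cohen--Macaulay. Call $\lambda$ regular if $H^{d-1}(\cO(p^jD_\lambda))=0$ for all $j\ge0$.
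\begin{enumerate}
\item If $\lambda$ and $\lambda-\eps$ are regular, then $\cK(D_{\lambda-\eps})\to\cK(D_\lambda)$ is injective.
\item Let $I\subset\Q$ be an interval of regular numbers with minimum $0$. Assume that $p^jD_\lambda$ is good for all $\lambda\in I$ and $j\ge j_0$. If $x\in\cK(D)$ maps to zero in $H^d(W_{j_0}\cO(D_\lambda))$ for some $\lambda\in I$, then $x=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a regular $\lambda$, the map $V$ is injective on top cohomology. So every nonzero element of $\cK(D_\lambda)$ has the form $V^jx'$, where $x'\in\cK(p^jD_\lambda)$ has nonzero first component.

(1) Write a nonzero element of the kernel in this form. Then $x'$ dies in $\cK(p^jD_\lambda)$. Since its first component dies, $p^jD_\lambda$ has integral coefficient along $S$. By \eqref{res}, each truncation of $x'$ equals $\partial z$ for some $z$ with nonzero first component. As $\partial$ is injective, $Fz=0$. This contradicts Lemma \ref{basic}(1) on $S$.

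(2) Take $\lambda$ minimal. The image of $x$ in $\cK(D_\lambda)$ is zero, since otherwise it would be $V^jx'$ with $j\ge j_0$. If $\lambda>0$, then (1) contradicts minimality.
\end{proof}

\begin{lemma}\label{large}
Let $L_1,L_2$ be semiample, and let $Y\to W$ be the contraction given by $L_1$. Assume that $(Y,\Theta)$ is quasi-$F$-split locally over $W$, and fix a finite set of prime divisors. There is $t_0$ such that every admissible $D$ supported on this set, with $-D\sim_\Q t_1L_1+t_2L_2$, $t_1\ge t_0$ and $t_2\ge0$, is good.
\end{lemma}

\begin{proof}
Put $D_0=K_Y+\Theta-\eps\fl\Theta$. Clearing denominators in the local splittings gives integers $m,n$ and sections $c_1,\dots,c_l$ of a Cartier multiple $mL_1$, without common zero, such that each $c_i\colon\cO(D_0-mL_1)\to\omega_Y$ extends to $Q_{D_0-mL_1,n}$. We may assume that $mL_2$ is base point free. As in Lemma \ref{basic}(1), $c_i\varphi$ extends to $Q_{D,n}$ for every $\varphi\colon\cO(D+mL_1)\to\omega_Y$.

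The sheaves $\cO(K_Y-\fl D)$ have the form $\mathcal F(amL_1+bmL_2)$, where $a=\fl{t_1/m}$, $b=\fl{t_2/m}$, and $\mathcal F$ belongs to a finite set. The module $\bigoplus_{a,b\ge0}\Gamma(Y,\mathcal F(amL_1+bmL_2))$ is finite over the algebra generated by the $c_i$ and the sections of $mL_2$. So for large $t_1$, every map $\cO(D)\to\omega_Y$ is a sum of maps $c_i\varphi$.
\end{proof}

\begin{proposition}\label{antinef}
Assume that $S$ contains the closed fibre, $-(K_Y+\Theta)$ is ample, $-S$ is nef, and each component of $\fl\Theta$ is $\Q$-linearly equivalent to a multiple of $K_Y+\Theta$. Let $\mathcal D$ be the group generated by $K_Y+\Theta$ and the rational multiples of these components. Assume that $\cO(D)$ is Cohen--Macaulay for $D\in\mathcal D$, and that $H^{d-2}(\cO_S(D|_S))=0$ when $D\in\mathcal D$ is anti-ample and integral along $S$. Then $H^{d-1}(\cO(D))=0$ for anti-ample $D\in\mathcal D$, and the following hold.
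\begin{enumerate}
\item If $(S,\Theta_S)$ is $F$-split, then so is $(Y,\Theta)$.
\item If $(S,\Theta_S)$ is quasi-$F$-split and $(Y,\Theta)$ is quasi-$F$-split at each closed point, then $(Y,\Theta)$ is quasi-$F$-split.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $Y\setminus S$ misses the closed fibre, $\varinjlim_\lambda H^i(W_n\cO(D+\lambda S))=0$. For anti-ample $D$, the maps $H^{d-1}(\cO(D))\to H^{d-1}(\cO(D+\lambda S))$ are injective by \eqref{res}. This proves the vanishing.

Take $D=K_Y+\Theta-\eps(\fl\Theta-S)$. A nonzero class in $H^d(\cO(D-\eps S))$ killed by $F$ dies at a first $\lambda\ge0$. There it equals $\partial z$ with $z\ne0$ and $Fz=0$, which proves (1). For (2), Lemmas \ref{wall} and \ref{large} give $\cK(D-\eps S)=0$.
\end{proof}

Part (1) includes the local case $Y=\Spec R$. The next statement is in \cite{KTT1} for $\Q$-factorial varieties.

\begin{corollary}\label{three}
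A three-dimensional klt pair $(T,\Delta)$ is quasi-$F$-split at every closed point $y$. It is $F$-split at $y$ if the exceptional pair $(\Sigma,\Delta_\Sigma)$ of a plt blow-up of $y$ is $F$-split.
\end{corollary}

\begin{proof}
The pair $(\Sigma,\Delta_\Sigma)$ is quasi-$F$-split \cite{KTT1} and locally $F$-split \cite[Theorem 3.1]{HX15}. Apply Proposition \ref{antinef} at the points of the blow-up, and then over $y$.
\end{proof}

\section{Log Fano threefolds}

\begin{notation}\label{model}
Let $(X,\Delta)$ be a projective plt pair of dimension $d\in\{2,3\}$ with $-(K_X+\Delta)$ ample, and let $B$ be a non-klt $N$-complement. Take a $\Q$-factorial dlt modification $(X',B')$ of $(X,B)$. Let $\Theta'$ be the sum of $\fl{B'}$ and the part of the strict transform of $\Delta$ outside $\fl{B'}$. Run an MMP for the effective divisor $B'-\Theta'\sim_\Q-(K_{X'}+\Theta')$. Let $(Y,B_Y)$ be a $\Q$-factorial dlt modification of its output, and define $\Theta\le B_Y$ in the same way.

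The lc places of $B'$ and $\Theta'$ agree, so the last modification is also crepant for $\Theta$. A convex combination of $B$ with a general klt $\Q$-complement of $(X,\{\Delta\})$ shows that all these pairs are of Fano type. Hence $M:=-(K_Y+\Theta)$ is semiample. Let $f\colon Y\to W$ be its contraction, and write $B_Y-\Theta=f^*G$ with $G\ge0$. By Lemma \ref{basic}, if $(Y,\Theta)$ is $n$-quasi-$F$-split, then so is $(X,\Delta)$.

Put $D=K_Y+\Theta-\eps\fl\Theta$. For every integer $q$,
\begin{equation}\label{dual}
K_Y-\fl{q(K_Y+\Theta)-\eps\fl\Theta}=\fl{(q-1)M}.
\end{equation}
Thus $H^d(\cO(p^jD))$ is dual to $H^0((p^j-1)M)$, and $F$ is dual to the trace $\Tr$. By \eqref{van} we have $H^{d-1}(\cO(p^jD))=0$, so $V$ is injective on top cohomology. For a stratum $Z$ of $\fl\Theta$, iterating \eqref{res} gives a map $\partial$ from the corresponding groups on $Z$. On graded pieces it is dual to restriction of sections. In particular, $(Y,\Theta)$ is $F$-split if $\Tr^e(\sigma|_Z)\ne0$ for some $e\ge1$ and $\sigma\in H^0((p^e-1)M)$.
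\end{notation}

\begin{proposition}\label{nonbig}
Assume that $\dim W<d$. If $\dim W=2$, assume also that every stratum dominates $W$. Then $(Y,\Theta)$ is quasi-$F$-split unless $d=3$, $W$ is a point, $Z=\fl\Theta$ is the only stratum, and the index-one cover of $(Z,\Theta_Z)$ is resolved by a supersingular K3 or abelian surface. If $d=2$ and $(Y,\Theta)$ is not $F$-split, then $W$ is a point and $\fl\Theta$ is irreducible.
\end{proposition}

\begin{proof}
Let $\Omega_B$ be a rational $N$-canonical form with divisor $-NB_Y$. Choose $q=p^e\equiv1\pmod N$, and put $\sigma_B=\Omega_B^{(1-q)/N}$. If a stratum is a point, then $\sigma_B$ does not vanish there, so $(Y,\Theta)$ is $F$-split. Assume from now on that no stratum is a point.

\smallskip\noindent\textbf{Case 1: $W$ is a point.}
The index of $K_Y+\Theta$ divides $N$. Passing to a small $\Q$-factorialization of the index-one cover, we may assume that $K_Y+\Theta\sim0$. Then $\Theta$ is connected, because $H^1(\omega_Y)=0$. A minimal stratum $Z$ is an elliptic curve or a canonical surface with $K_Z\sim0$. The map
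\[
\partial\colon H^{\dim Z}(W_n\cO_Z)\to H^d(W_n\cO(D))
\]
is surjective on graded pieces. Its target has length $n$ and its source has length at most $n$, so it is bijective. Hence $(Y,\Theta)$ is quasi-$F$-split if $Z$ has finite Artin--Mazur height. This leaves only the stated exception.

\smallskip
In the remaining cases, let $K=k(W)$ and let $Y_K$ be the generic fibre. Since $M+\fl\Theta$ is big, $\fl\Theta$ dominates $W$. When $Y_K$ is a surface, we have $W=\P^1$, and \eqref{dual} and the relative form of \eqref{van} give
\begin{equation}\label{generic}
H^1(Y_K,\cO(lM-\fl\Theta))=H^1(Y_K,\cO(-(l+1)M))^\vee=0\qquad(l\in\Z).
\end{equation}
In particular, $H^0(\fl\Theta_K,\cO)=K$.

\smallskip\noindent\textbf{Case 2: a stratum $Z$ is generically finite over $W$ and dominates it.}
Our assumptions imply that $(Z,B_Z)$ is klt.

\begin{claim}
The extension $k(Z)/K$ is Galois of degree at most $(2N)^3$, and its group fixes the residue of $\Omega_B$ on $Z$.
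\end{claim}

\begin{claimproof}
If $Y_K$ is a curve, then it is a smooth conic and the degree is at most two. In degree two, $B_Y$ restricts to $Z_K$, and the two residues agree because $N$ is even.

Suppose that $Y_K$ is a surface, and pass to a separable closure $K^s$. The curve $\fl\Theta_{K^s}$ is connected and has a node. By adjunction, each component is a conic over its field of constants and contains one or two nodes, which are rational over that field. So these purely inseparable extensions of $K^s$ all coincide, and they equal $K^s$. Thus the curve is a chain or a cycle of projective lines, and the residues of $\Omega_B$ at all its nodes agree.

The two branches at a node lie on different components of $\fl\Theta$. Hence a Galois element that fixes one node fixes all of them, and $k(Z)/K$ is Galois. Its group preserves $B_Z$. Finally, $Z\simeq\P^1$ because $M\cdot Z>0$, and $B_Z$ is supported on at least $3$ and at most $2N$ points.
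\end{claimproof}

The pair $(Z,\Theta_Z)$ is $\frac1N$-lc and weak log Fano. It is $F$-split by Lemma \ref{bounded}, applied to its anticanonical model. So there is $\varphi\in k(Z)$ with $\dv\varphi+(q-1)f^*G|_Z\ge0$ and $\Tr^e(\varphi\,\sigma_B|_Z)=1$. Both conditions are Galois invariant. After averaging, $\varphi\in K$, and then $\varphi\sigma_B$ splits $(Y,\Theta)$.

\smallskip\noindent\textbf{Case 3: $d=3$, $W=\P^1$, and no one-dimensional stratum dominates $W$.}
By \eqref{generic}, there is a unique horizontal component $Z$ of $\fl\Theta$, the map $g\colon Z\to\P^1$ has connected fibres, and restriction identifies the sections of $lM$ on $Y_K$ and on $Z_K$. The divisor of such a section is pulled back from $\P^1$, so it is effective on $Y$ if and only if it is effective on $Z$. Comparing lengths as in Case 1, we see that $\partial$ is bijective. So we may work on $Z$, where $V$ is again injective.

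Let $\xi$ generate $H^2(\omega_Z)$. Two lifts of $\xi$ to $H^2(W_2\cO_Z(D))$ differ by an element $Vy$, and $FVy=VFy$. Hence $(Z,\Theta_Z)$ is $2$-quasi-$F$-split if there are a lift $\tilde\xi$ and a section $\sigma$ of $(p^2-1)M$ with
\begin{equation}\label{crit}
F\tilde\xi=V\beta,\qquad\Tr\sigma=0,\qquad\langle\sigma,\beta\rangle\ne0.
\end{equation}

Write $K=k(x)$, and let $r\in\{1,2,3,4,6\}$ be the index of $(Z_K,\Theta_{Z_K})$. Its index-one cover is a genus one curve $E$ with a nonzero differential $\omega$ whose $r$-th power descends. The curve $E$ has a closed point of degree at most $9$. For $r>1$, take a ramification point. For $r=1$, the curve is anticanonical on the Gorenstein weak del Pezzo surface $Y_K$, whose degree is at most $9$ by \cite{BT22}.

Let $j,\mathfrak d,H\in K$ be the $j$-invariant, the discriminant and the Hasse invariant of $(E,\omega)$; note that $H=0$ if $r\nmid p-1$. Put $\Omega=\omega\wedge dx$ and write $\dv\Omega+\Theta_Z=-g^*G'$. Then $N(G-G')$ is principal. For $r\mid l$, the sections of $lM$ are the forms $\varphi\Omega^{-l}$ with $\varphi\in K$ and $\dv\varphi+lG'\ge0$. In these terms the trace is $\varphi\mapsto\mathsf C(\varphi H)$, where $\mathsf C(\psi)\,dx$ is the image of $\psi\,dx$ under the Cartier operator.

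For $a\in\P^1$, let $1-\delta_a$ be the lc threshold of $g^*a$ with respect to $(Z,\Theta_Z)$, and let $n_a$ be the pole order of $j$. After a tame base change, $E$ has a semistable model. Its log canonical sheaf is generated by the wedge of a N\'eron differential with $d\log(x-a)$. Comparing this generator with $\Omega$ gives
\begin{equation}\label{orders}
\delta_a+G'_a=\tfrac1{12}(\ord_a\mathfrak d-n_a),\qquad\ord_aH=(p-1)(\delta_a+G'_a)+k_a.
\end{equation}
Here the second formula assumes $H\ne0$, and $k_a\in\frac16\Z$ is the order of the Hasse invariant of the semistable model. We have $0\le k_a\le\deg j$ by \cite{Igu58}, and $\sum k_a=\frac{p-1}{12}\deg j$. At $a=\infty$, one first rewrites $\Omega$ in the coordinate $1/x$. Summing the first formula gives
\[
\textstyle\sum_a\delta_a+\deg G+\frac1{12}\deg j=2,
\]
so $\deg j<24$.

The numbers $\delta_a+G_a$ lie in $\frac1{12N}\Z\cap[0,1]$. Since $B_Z$ and $\Theta_Z$ have the same lc places, they equal $1$ only when $\delta_a=1$. The set $\mathcal P$ of points where they are positive has at most $24N$ elements. If $G_a>0$, then $\delta_a\le1-\frac1{12N}$, so the multiplicities of $g^*a$ are at most $12N$. The nonzero coefficients of $B_Z-\Theta_Z$ are at least $N^{-2}$. Hence $\deg G\ge c:=\frac1{12N^3}$. For $a\notin\mathcal P$, the fibre is reduced and has no component in $\Theta_Z$, so $rG'_a\in\Z$.

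\smallskip\noindent\emph{Case 3a: $\delta_a=1$ for some $a$, say $a=0$.}
There is a component $C$ of $\fl{\Theta_Z}$ over $0$, and $12G'_0\in\Z$. Choose $\varphi_0$ such that $\dv\varphi_0+\fl{(p^2-1)G'}$ is supported at $\infty$. Every polynomial $\psi$ of degree at most $cp^2/2$ gives a section $\sigma_\psi=\psi\varphi_0\Omega^{1-p^2}$, which is nonzero on $C$ if $\psi(0)\ne0$.

If $H\ne0$ and $k_0=0$, then $\ord_0(\varphi_0H^{p+1})=p^2-1$. So $\Tr^2\sigma_1=\mathsf C^2(\varphi_0H^{p+1})\ne0$, and the pair is $F$-split. Otherwise we find $\psi$ with $\psi(0)\ne0$ and $\Tr\sigma_\psi=0$. If $H=0$, take $\psi=1$. If $k_0>0$, write $\varphi_0H=h^pP$, where the roots of the polynomial $P$ have multiplicity less than $p$. By \eqref{orders}, $\deg P=O(p)$, and $\nu:=\ord_0P\equiv k_0-1\not\equiv-1\pmod p$. Take
\[
\psi=\mathsf C(x^{p-1-\nu}P)^p-x^{p-1-\nu}\,\mathsf C(P)^p.
\]
It has degree $O(p)$, and it satisfies $\psi(0)\ne0$ and $\mathsf C(\psi P)=0$.

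The pair $(C,\Theta_C)$ is a tame quotient of an elliptic curve, and $\sigma_\psi|_C$ spans the sections of $(p^2-1)M|_C$. If this pair is $F$-split, then $\Tr^2(\sigma_\psi|_C)\ne0$. If not, it has height two, so a generator of $H^1(\omega_C)$ has a lift $\tilde\xi_C$ with $F\tilde\xi_C=V\beta_C$ and $\beta_C\ne0$. Then $\partial\tilde\xi_C$ and $\sigma_\psi$ satisfy \eqref{crit}.

\smallskip\noindent\emph{Case 3b: all $\delta_a<1$, and $j$ is constant.}
Apply Lemma \ref{bounded} on $\P^1$ to a slightly larger boundary than $\sum\delta_aa$. We see that $\cO\to F^e_*\cO(\lceil(p^e-1)\sum\delta_aa\rceil)$ splits for $e=1,2$. If $H\ne0$, then by \eqref{orders} the splitting for $e=1$ gives a section of $(p-1)M$ with nonzero trace.

Let $H=0$, and put $H_2=\mathfrak d^{(p^2-1)/12}$. The splitting for $e=2$ gives a section $\sigma=\varphi\Omega^{1-p^2}$ with $\mathsf C^2(\varphi H_2)=1$, and $\Tr\sigma=0$. Let $\omega^\vee\in H^1(\cO_E)$ be dual to $\omega$. Then $F$ sends any lift of $\omega^\vee$ to $H^1(W_2\cO_E)$ to $V(c_0H_2\omega^\vee)$, with $c_0\in k^*$; this can be checked over a separable extension where $E$ is constant. Represent $\xi\in H^1(\P^1,R^1g_*\omega_Z)$ by the principal part $\omega^\vee/(x-a)$ at a general point $a$, and lift it at the generic point. Then $\beta$ is the principal part $c_0H_2\omega^\vee/(x-a)^{p^2}$. Thus
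\[
\langle\sigma,\beta\rangle=c_0\operatorname{Res}_a\frac{\varphi H_2\,dx}{(x-a)^{p^2}}=c_0,
\]
and \eqref{crit} holds.

\smallskip\noindent\emph{Case 3c: all $\delta_a<1$, and $j$ is not constant.}
Now $r\le2$ and $H\ne0$. Put $P=H\prod_{a\ne\infty}(x-a)^{-\fl{(p-1)G'_a}}$. By \eqref{orders}, $P$ is a binary form of degree
\[
b=2(p-1)-\deg\fl{(p-1)G'}\le(2-c/2)p,
\]
and its roots in $\P^1$ have multiplicity at most $(p-1)\delta_a+25<p$. Suppose that the pair is not $F$-split. Then $\mathsf C(x^iP)=0$ for $0\le i\le2p-2-b$. This means that $P=P_0+x^pP_1$ with $\deg P_i\le b-p$.

The Hasse invariant satisfies the Picard--Fuchs equation \cite{Igu58}. So $\mathcal LP=0$, where $\mathcal L$ is a twist of the pull-back of Legendre's operator. It has only regular singular points. By \eqref{orders}, they lie in $\mathcal P\cup\{\infty\}$, in $j^{-1}\{0,1728,\infty\}$, or in the ramification locus of $j$. Hence $\mathcal L$ can be written with polynomial coefficients of bounded degree. As $\mathcal L$ commutes with $x^p$, comparing degrees gives $\mathcal LP_0=\mathcal LP_1=0$.

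The solutions of $\mathcal L$ in $K$ form a line over $K^p$. Indeed, let $h(\lambda)$ be the Hasse invariant of the Legendre family. A second solution would make $d\lambda/(\lambda(1-\lambda)h^2)$ exact over a separable extension of $k(\lambda)$, hence over $k(\lambda)$, whereas its residue at $0$ is nonzero. Since $\deg P_i<p$, it follows that $P_0$ and $P_1$ are linearly dependent over $k$. So $P$ has a root of multiplicity at least $p$ in $\P^1$, a contradiction.
\end{proof}

We say that $(X,\Sigma+\Delta)$ is \emph{of plt Fano type} if $X$ is $\Q$-factorial and, for some $D\ge0$, the pair $(X,\Sigma+\Delta+D)$ is plt with reduced part the prime divisor $\Sigma$ and $-(K_X+\Sigma+\Delta+D)$ is ample. This is preserved by MMP steps that do not contract $\Sigma$. It implies that $(\Sigma,\Delta_\Sigma)$ is of Fano type.

\begin{lemma}\label{plt}
In dimension at most three, the following hold, also locally over a base.
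\begin{enumerate}
\item If a log Fano pair $(X,\Delta)$ is not weakly exceptional, then there is a pair of plt Fano type, birational over $X$, whose boundary pushes forward to a divisor $\ge\Delta$.
\item Let $(X,\Sigma+\Delta)$ be of plt Fano type. If the adjoint pair on $\Sigma$ is $F$-split at the end of a $-(K_X+\Sigma+\Delta)$-MMP, then $(X,\Sigma+\Delta)$ is $F$-split (near the image of $\Sigma$ in the base). This always applies to surfaces.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the usual tie-breaking and extraction of an lc place, as in \cite[Lemma 1]{Xu14}. The MMP in (2) does not contract $\Sigma$, and it makes $M=-(K_X+\Sigma+\Delta)$ nef and big. Since $\fl{(p-1)M}-\Sigma=K_X+\lceil pM\rceil$ has no $H^1$, a splitting lifts from $\Sigma$. Log Fano curves with standard coefficients are $F$-split for $p>5$ \cite{Wat91}.
\end{proof}

\begin{proposition}\label{surface}
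There is an absolute integer $e_0$ with the following property. Let $(\Sigma,\Delta)$ be a log del Pezzo pair that is not $F$-split, and let $\mu$ be its smallest log discrepancy.
\begin{enumerate}
\item The pair is weakly exceptional, and there is exactly one effective divisor $D_\Sigma\sim_\Q-(K_\Sigma+\Delta)$ for which $(\Sigma,\Delta+D_\Sigma)$ is not klt.
\item If $L$ is admissible and $L\equiv tD_\Sigma$, then $e_0L\sim e_0tD_\Sigma$.
\item We have $(K_\Sigma+\Delta)^2\le e_0\mu^2$, and $\mu\to0$ uniformly as $p\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
The pair is weakly exceptional by Lemma \ref{plt}, and $\mu\to0$ by Lemma \ref{bounded}. Let $E$ compute $\mu<1/N$. Then $E$ is an lc place of every $N$-complement $B$. In Notation \ref{model}, weak exceptionality shows that $M$ is not big. By Proposition \ref{nonbig}, $M\equiv0$ and $E$ is the only lc place of $B$.

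Suppose that $(\Sigma,\Delta+D)$ has an lc place $E'$, where $0\le D\sim_\Q-(K_\Sigma+\Delta)$. Extract $E'$, run an MMP for $-(K+E'+\Delta)$, and apply Theorem \ref{input}(1). This gives an $N$-complement with lc place $E'$, so $E'=E$. Since $M\equiv0$, we get $D=B-\Delta$. This proves (1).

The pair $(Y,\Theta-E)$ is $\frac1N$-lc, and its anticanonical class $E$ is nef and big. So $E^2$ and the Cartier indices of Weil divisors on $Y$ are bounded \cite{Ale94,Wit17}. Pull $D_\Sigma$ back to $X'$ and push it to $Y$; the result is $\mu E$, which gives (3). Treating $L-tD_\Sigma$ in the same way gives a numerically trivial divisor on $Y$. Its denominators are bounded away from $E$, and hence along $E$, as one sees by intersecting with $E$. As $Y$ is rational, a bounded multiple is principal. The negativity lemma on $X'$ now gives (2).
\end{proof}

\begin{notation}
Let $\cC$ be the class of graded rings $C=\bigoplus_{i\ge0}H^0(\Sigma,\cO(iL))$, where $(\Sigma,\Delta)$ is as in Proposition \ref{surface}, $L$ is admissible, and $-(K_\Sigma+\Delta)\sim aL$ for an integer $a>0$. By \eqref{van} and \cite{Wat81}, $C$ is normal and Gorenstein, with $\omega_C=C(-a)$. The divisor $\frac{e_0}aD_\Sigma$ is admissible and $\Delta+D_\Sigma$ is a boundary, so $a\le e_0$. Put
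\[
h_C(\lambda)=\sum_{i\le a\lambda}\dim C_i.
\]
\end{notation}

\begin{lemma}\label{cones}
\begin{enumerate}
\item The functions $h_C$, ordered pointwise, satisfy the ascending chain condition.
\item Let $(\Sigma,\Delta)$ be as in Proposition \ref{surface}, and let $\Gamma$ be a finitely generated rank one group of admissible divisor classes containing $K_\Sigma+\Delta$. Then $\bigoplus_{L\in\Gamma}H^0(\cO(L))$, graded by $\Gamma/\mathrm{torsion}$, belongs to $\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The leading term of $h_C$ is $a(K_\Sigma+\Delta)^2\lambda^3/6$. So along an ascending chain, $\mu$ is bounded below by Proposition \ref{surface}(3). Hence $-m(K_\Sigma+\Delta)$ is Cartier and base point free for a fixed $m$ \cite{Ale94,Wit17}. The Hilbert series of $C$ is then $Q(T)/(1-T^{am})^3$, where $Q$ has non-negative integer coefficients, $\deg Q\le3am$, and $Q(1)=am^3(K_\Sigma+\Delta)^2$. There are finitely many such series.

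(2) The torsion of $\Gamma$ is killed by $e_0<p$. It defines a tame crepant cover of $(\Sigma,\Delta)$, which is again a log del Pezzo pair with standard coefficients that is not $F$-split. Our ring is a section ring of this cover.
\end{proof}

\begin{proposition}\label{filtered}
Let $\cA$ be a $k$-algebra with an increasing filtration by degree such that $\gr\cA=C\in\cC$. Put $U=\Spec\cA$ and $X=\Proj\bigoplus_i\cA_{\le i}=U\sqcup\Sigma$.
\begin{enumerate}
\item The pair $(X,\Sigma)$ is plt and quasi-$F$-split.
\item Suppose that $U$ is not $F$-split at a closed point $y$, and let $C'$ be the graded ring of a plt blow-up of $y$. Then $C'\in\cC$ and $h_C\le h_{C'}$. If equality holds, then there is a filtered isomorphism $\cA\simeq C$ inducing the identity on $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Rees algebra is normal and Gorenstein, $K_X\sim-(a+1)\Sigma$, and the different on $\Sigma$ is $\Delta$. For $u\in\cA$ of degree $i>0$, put $D_u=\frac ai(\dv u+i\Sigma)$. If $0\le t<1$, then $(\Sigma,\Delta+tD_u|_\Sigma)$ is klt. By inversion of adjunction and connectedness, $(X,\Sigma+tD_u)$ is plt. So $(X,\Sigma)$ is plt and $(X,\Sigma+D_u)$ is lc.

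(1) We have $(K_\Sigma+\Delta)^2=a^2(-K_X)^3/(a+1)^3$. By Proposition \ref{surface}(3) and Lemma \ref{bounded}, there is a divisorial valuation $v$ with $A_X(v)<\frac1{N(e_0+1)}$. Since $0\le v(\Sigma)\le A_X(v)$, the integer $A_X(v)-(a+1)v(\Sigma)$ is zero. In particular, $v$ is centred in $\Sigma$, and
\[
A_{X,\Sigma+D_u}(v)=-\tfrac ai\,v(u).
\]
If $v(u)\ge0$, inversion of adjunction and Proposition \ref{surface}(1) give $D_u|_\Sigma=D_\Sigma$. So the leading term of such a $u$ is determined by its degree, up to a scalar.

Apply Notation \ref{model} to an $N$-complement of $(X,\Sigma)$. Both $\Sigma$ and $v$ are lc places. Sections of $lM$ are elements $u\in\cA_{\le la}$ with $v(u)\ge0$, so $h^0(lM)\le la+1$ and $\dim W\le1$. Proposition \ref{nonbig} applies, and its exception is excluded because there are two lc places.

(2) We have $C'\in\cC$ by Corollary \ref{three}. Let $w$ be the valuation of the blow-up, so that $a'=A_U(w)$. Since $(X,\Sigma+D_u)$ is lc, $w(u)/a'\le\deg(u)/a$. Hence $\cA_{\le a\lambda}$ injects into $\cO_{U,y}/\{w>a'\lambda\}$, which proves the inequality. If equality holds, the spaces $\cA_{\le a\lambda}\cap\{w\ge a'\lambda\}$ map isomorphically onto $C_{a\lambda}$, and they form a grading of $\cA$.
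\end{proof}

\begin{corollary}\label{ample}
Let $(X,\Sigma+\Delta)$ be a projective plt threefold pair, where $\Sigma$ is an ample prime divisor and $-(K_X+\Sigma+\Delta)\sim_\Q t\Sigma$ with $t>0$. Then it is quasi-$F$-split.
\end{corollary}

\begin{proof}
As in Lemma \ref{plt}, we may assume that $(\Sigma,\Delta_\Sigma)$ is not $F$-split. Let $\Gamma$ be the group of classes generated by $K_X+\Delta$ and $\Sigma$. Let $\mathcal R=\bigoplus_{L\in\Gamma}H^0(X,\cO(L))$, and let $s\in\mathcal R$ be the equation of $\Sigma$. By \eqref{van}, sections lift from $\Sigma$. So $\Gamma$ injects into the admissible classes of $\Sigma$, and $\mathcal R/s\in\cC$ by Lemma \ref{cones}.

Thus Proposition \ref{filtered} applies to $\mathcal R/(s-1)$ and gives a quasi-$F$-split pair $(\tilde X,\tilde\Sigma)$. The finite map $\pi\colon\tilde X\to X$ is the quotient by the diagonalizable group dual to $\Gamma/\Z\Sigma$. For $D=K_X+\Delta+(1-\eps)\Sigma$, the divisor $\pi^*D$ is principal away from $\tilde\Sigma$, so it is good. Since $\cO(D)$ is the degree zero summand of $\pi_*\cO(\pi^*D)$, the divisor $D$ is good.
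\end{proof}

\begin{proposition}\label{pltthree}
Every three-dimensional pair $(X,\Sigma+\Delta)$ of plt Fano type is quasi-$F$-split.
\end{proposition}

\begin{proof}
We may assume that $M=-(K_X+\Sigma+\Delta)$ is nef and big. Put $D_\lambda=-M+\lambda\Sigma$, and let $T>0$ be the largest $\lambda$ for which $-D_\lambda$ is pseudo-effective. Run a $(-\Sigma)$-MMP with scaling of $M$. We get numbers $0=\lambda_0\le\dots\le\lambda_{l-1}<\lambda_l=T$ and models $X_0,\dots,X_{l-1}$ such that $-D_\lambda$ is nef on $X_i$ for $\lambda\in[\lambda_i,\lambda_{i+1}]$. The divisor $\Sigma$ is never contracted, so every pair is of plt Fano type. The adjoint pairs on $\Sigma$ are quasi-$F$-split by \cite{KTT1} and Lemma \ref{basic}(3).

\begin{claim}
Let $f\colon X_i\to W$ be the contraction given by a nef divisor $-D_\lambda$, $\lambda\ge0$. If $\dim W>0$, then the pair is quasi-$F$-split locally over $W$.
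\end{claim}

\begin{claimproof}
If $f(\Sigma)$ were a point, then $\lambda\Sigma|_\Sigma\equiv M|_\Sigma$ would be big, which is impossible for a divisor in a fibre. So $\dim f(\Sigma)>0$.

Let $w\in f(\Sigma)$, and run an $M$-MMP over $W$. Pull-backs of divisors through $w$ show that the surface pair on $\Sigma$ is not weakly exceptional over $w$, with a plt centre over $w$. It is $F$-split there by Lemma \ref{plt}. By the same lemma, so is the threefold pair.

Let $w\notin f(\Sigma)$. Then $M$ is big and $f$-trivial near $w$, so $f$ is birational and crepant there. Use Corollary \ref{three} and Lemma \ref{basic}(3).
\end{claimproof}

Suppose that $0\ne x\in\cK(D_{-\eps})$. By \eqref{van} and \eqref{dual}, $-\eps$ is regular on $X_0$, and each $\lambda<T$ is regular on the corresponding model. Lemma \ref{wall}(1) shows that $x$ survives in $\cK(D_0)$. Apply Lemma \ref{large} to both ends of each interval. By Lemmas \ref{wall}(2) and \ref{basic}(3), $x$ gives a nonzero element of $\cK(D_{\lambda_{l-1}})$ on $X_{l-1}$.

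Let $X_{l-1}\to W$ be given by $-D_T$. If $W$ is a point, then $\Sigma$ is nef and big and $M\sim_\Q T\Sigma$. Corollary \ref{ample}, applied to the ample model, shows that the pair on $X_{l-1}$ is quasi-$F$-split. So $\cK(D_{\lambda_{l-1}})=0$, a contradiction.

If $\dim W>0$, then Lemma \ref{large} applies on the last interval too. Moreover $H^3(\cO(p^jD_{T-\eps}))=0$ for all $j$. Indeed, a nonzero element of its dual would make $-M$ $\Q$-effective on the generic fibre, which has positive dimension and on which $M$ is big. Lemma \ref{wall}(2) on $[\lambda_{l-1},T)$ gives a contradiction.
\end{proof}

\begin{theorem}[Theorem \ref{B}]\label{global}
A three-dimensional log Fano pair $(X,\Delta)$ that is not quasi-$F$-split is of supersingular type.
\end{theorem}

\begin{proof}
It is weakly exceptional by Lemma \ref{plt}(1) and Proposition \ref{pltthree}. By Lemma \ref{bounded}, it is not $\frac1N$-lc, so its $N$-complements are not klt. Apply Notation \ref{model}.

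For every effective $D\sim_\Q M$, the pair $(Y,\Theta+D)$ is crepant to a pair on $X$ with boundary $\ge\Delta$, so it is lc. Hence the support of $D$ contains no stratum. It follows that $M$ is not big and that every stratum dominates $W$. We are therefore in the exceptional case of Proposition \ref{nonbig}.
\end{proof}

\section{Fourfold singularities}

The choice of coordinates in the next proof is in the spirit of Hironaka's characteristic polyhedron.

\begin{proposition}\label{deform}
Let $A$ be a complete local ring, flat over $k[[s]]$. Suppose that $A/s$ has a decreasing filtration, cofinal with the powers of its maximal ideal, whose graded ring $C$ belongs to $\cC$. Then $(\Spec A,\dv s)$ is quasi-$F$-split.
\end{proposition}

\begin{proof}
The ring $A$ is normal and Gorenstein. By Lemma \ref{cones}(1), we may assume the assertion for all $C'\in\cC$ with $h_{C'}\ge h_C$ and $h_{C'}\ne h_C$. We may also replace $O=k[[s]]$ by any finite extension $O'=k[[s']]$, because $sO\to s'O'$ splits.

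\smallskip\noindent\textbf{Step 1: coordinates.}
Write $C=k[x]/(f^0_l)$, where $x_i$ has weight $w_i>0$ and $f_l^0$ is homogeneous of weight $d_l$. Then $A=O[[x]]/(f_l)$, where $f_l\bmod s$ is $f_l^0$ plus terms of higher weight.

Let $\mathbb V=\bigoplus_lk[x]_{<d_l}$. Give the coordinate corresponding to $x^\alpha$ in the $l$-th summand the weight $d_l-w(\alpha)>0$. Let $\operatorname{low}(f)\in\mathbb V(O)$ collect the terms of the $f_l$ of weight less than $d_l$. Let $\mathbb G$ be the unipotent group of transformations
\[
x_i\mapsto x_i+(\text{terms of lower weight}),\qquad f_l\mapsto f_l+\sum_{l'}a_{ll'}f_{l'},\quad a_{ll'}\in k[x]_{<d_l-d_{l'}}.
\]
It acts on $f^0+\mathbb V$. The closure of the orbit of $f^0$ is a weighted cone in $\mathbb V$, say of dimension $\kappa$. Choose homogeneous polynomials $\phi_1,\dots,\phi_\kappa$ on $\mathbb V$ whose only common zero on this cone is the origin.

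The functions $\phi_j(gf^0-f^0)$ of $g\in\mathbb G$ cut out the stabilizer set-theoretically. It has codimension $\kappa$, so they form a regular sequence. They are the lowest weight parts, modulo $s$, of the power series $\phi_j(\operatorname{low}(gf))$ on the completion of $\mathbb G_O$ at the identity. The zero scheme of these series is therefore flat over $O$. It has a point over a finite extension of $O$. So we may assume that
\[
\phi_j(\operatorname{low}(f))=0\qquad\text{for all }j.
\]

Let $\rho\in(0,\infty]$ be the minimum, over the coordinates of $\operatorname{low}(f)$, of the $s$-adic order divided by the weight. If $\rho<\infty$, extend $O$ so that $\rho\in\Z$, and give $s$ weight $1$ and $x_i$ weight $\rho w_i$. If $\rho=\infty$, give $s$ weight $0$ and $x_i$ weight $w_i$. Let $\mathfrak a_\bullet$ be the induced filtration of $A$.

In both cases, the initial form of $f_l$ is congruent to $f_l^0$ modulo $s$. A monomial basis of $C$ is a topological $O$-basis of $A$, and division by the $f_l$ expresses any element in this basis without lowering its weight. Hence $\gr A$ is defined by these initial forms, $s$ is a nonzerodivisor on it, and $(\gr A)/s=C$.

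\smallskip\noindent\textbf{Step 2: the blow-up.}
Put $Y=\Proj\bigoplus\mathfrak a_i$ and $S=\Proj\gr A$. Let $\Theta$ be the sum of $S$ and the strict transform of $\dv s$. The two components meet along $\Sigma=\Proj C$, and the pair is toroidal at the codimension one points of $S$. Adjunction to $S$ and then to $\Sigma$ gives the log del Pezzo pair of $C$. Since $K_Y+\Theta$ is linearly equivalent to a multiple of $S$, it is anti-ample.

The extended Rees algebra is Cohen--Macaulay, so the sheaves $\cO(iS)$ and their restrictions are Cohen--Macaulay. Applying Proposition \ref{antinef}(1) twice, we see that $(S,\Theta_S)$ and $(Y,\Theta)$ are $F$-split at every point of $\Sigma$.

If $\rho=\infty$, then $S$ is projective over $O$ with closed fibre $\Sigma$, and all closed points of $Y$ lie on $\Sigma$. Apply Proposition \ref{antinef}(2) first to $\Sigma\subset S$ and then to $S\subset Y$.

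Suppose that $\rho<\infty$. Then $(S,\Theta_S)$ is the pair of Proposition \ref{filtered} for
\[
\cA=(\gr A)/(s-1)=k[x]/(f^0+u),
\]
so it is quasi-$F$-split. Here $0\ne u\in\mathbb V(k)$ and $\phi_j(u)=0$ for all $j$. Thus $f^0+u$ is not in the orbit of $f^0$. Consequently there is no filtered isomorphism $\cA\simeq C$ inducing the identity on $C$.

Let $y$ be a closed point of $U=\Spec\cA$. Near $y$ we have $\Theta=S=\dv s$. If $U$ is $F$-split at $y$, then so is $(Y,\Theta)$. Otherwise, Proposition \ref{filtered}(2) shows that $h_{C'}\ge h_C$ and $h_{C'}\ne h_C$. So the induction hypothesis applies to $\widehat\cO_{Y,y}$. Proposition \ref{antinef}(2) now shows that $(Y,\Theta)$ is quasi-$F$-split.

In both cases the property descends to $(\Spec A,\dv s)$.
\end{proof}

\begin{theorem}[Theorem \ref{C}]\label{inversion}
Let $(Y,S+\Delta)$ be a four-dimensional pair, where $S$ is a normal $\Q$-Cartier prime divisor and $(S,\Delta_S)$ is klt. At every point of $S$, the pair $(Y,S+\Delta)$ is quasi-$F$-split, and $\cO(D)$ is Cohen--Macaulay for every admissible $\Q$-Cartier divisor $D$.
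\end{theorem}

\begin{proof}
At non-closed points, $(S,\Delta_S)$ is strongly $F$-regular \cite{ST20}. So $(Y,S+\Delta)$ is purely $F$-regular there \cite{Das15}, and $\cO(D)$ is Cohen--Macaulay there \cite{PS14}.

Let $y\in S$ be closed. We may assume that $D$ is integral along $S$. The sheaf $\cO(D)/\cO(D-S)$ has finite colength in the Cohen--Macaulay sheaf $\cO_S(D|_S)$. Hence $H^2_y(\cO(D-S))\to H^2_y(\cO(D))$ is surjective for every $D$. These modules are finitely generated and a multiple of $S$ is principal, so they vanish by Nakayama's lemma. It follows that the colength is zero. Also $H^3_y(\cO(D-S))\to H^3_y(\cO(D))$ is injective for every $D$, so these torsion modules vanish. Thus $\cO(D)$ is Cohen--Macaulay.

If $(S,\Delta_S)$ is $F$-split at $y$, use Proposition \ref{antinef}(1). Otherwise, the exceptional pair $(\Sigma,\Delta_\Sigma)$ of a plt blow-up $\pi$ of $y\in S$ is not $F$-split, by Corollary \ref{three}. Let $G$ be the finite group of local divisor classes generated by $K_Y+\Delta$ and $S$. Choose trivializations to form the $G$-graded algebra
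\[
A=\bigoplus_{L\in G}\cO(L)_y.
\]
Let $s\in A$ be the equation of $S$, so that $A/s=\bigoplus_{L\in G}\cO_S(L|_S)_y$.

Filter $A/s$ by the order of vanishing along $\Sigma$. By relative vanishing, the graded ring is $\bigoplus_{L'\in\Gamma}H^0(\Sigma,\cO(L'|_\Sigma))$. Here $\Gamma$ is the extension of $G$ by $\Z$ formed by the classes $\pi^*(L|_S)+\lambda\Sigma$ that are integral along $\Sigma$. A class in $\Gamma$ with trivial restriction to $\Sigma$ gives a homogeneous unit of $A$, so it is zero. By Lemma \ref{cones}(2), the graded ring belongs to $\cC$. Hence $(\Spec A,\dv s)$ is quasi-$F$-split by Proposition \ref{deform}.

Put $D=K_Y+\Delta+(1-\eps)S$. The grading gives maps $W_n\cO(D)_y\to W_n(sA)$ that are compatible with Frobenius, and for $n=1$ the map is a split injection. So $D$ is good at $y$.
\end{proof}

\begin{theorem}[Theorem \ref{A}]\label{local}
Let $x\in(X,\Delta)$ be a four-dimensional klt singularity with a plt blow-up $\pi\colon Y\to X$. If $(S,\Delta_S)$ is quasi-$F$-split, then $(X,\Delta)$ is quasi-$F$-split at $x$. In particular, this holds unless $(S,\Delta_S)$ is of supersingular type.
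\end{theorem}

\begin{proof}
Put $\Theta=S+\pi_*^{-1}\Delta$. Over $x$ we have $K_Y+\Theta\sim_\Q A_{X,\Delta}(S)\,S$, which is anti-ample. Theorem \ref{inversion} gives the local hypotheses of Proposition \ref{antinef}(2), and \eqref{van} gives the vanishing on $S$. So $(Y,\Theta)$ is quasi-$F$-split over $x$, and hence so is $(X,\Delta)$. The last assertion follows from Theorem \ref{global}.
\end{proof}

\begin{example}
The threefold $\{x^3+y^3+z^3+t^m=0\}$ is klt for every $m$. It is not $F$-pure when $p\equiv2\pmod3$ and $m\ge p$ (cf.\ \cite{CTW18}). By Theorem \ref{C}, for $p>p_0$ the fourfold $\{x^3+y^3+z^3+t^m+sg=0\}$ is nevertheless quasi-$F$-split at the origin, for every $m$ and every $g\in k[x,y,z,t,s]$.
\end{example}

\begin{thebibliography}{KTT+24}
\bibitem[ABL22]{ABL22} E.~Arvidsson, F.~Bernasconi, J.~Lacini, \emph{On the Kawamata--Viehweg vanishing theorem for log del Pezzo surfaces in positive characteristic}, Compos. Math. 158 (2022).
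\bibitem[Ale94]{Ale94} V.~Alexeev, \emph{Boundedness and $K^2$ for log surfaces}, Internat. J. Math. 5 (1994).
\bibitem[AZ21]{AZ21} P.~Achinger, M.~Zdanowicz, \emph{Serre--Tate theory for Calabi--Yau varieties}, J. Reine Angew. Math. 780 (2021).
\bibitem[Bir16]{Bir16} C.~Birkar, \emph{Existence of flips and minimal models for 3-folds in char $p$}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).
\bibitem[BK23]{BK23} F.~Bernasconi, J.~Koll\'ar, \emph{Vanishing theorems for threefolds in characteristic $p>5$}, Int. Math. Res. Not. (2023).
\bibitem[BT22]{BT22} F.~Bernasconi, H.~Tanaka, \emph{On del Pezzo fibrations in positive characteristic}, J. Inst. Math. Jussieu 21 (2022).
\bibitem[BW17]{BW17} C.~Birkar, J.~Waldron, \emph{Existence of Mori fibre spaces for 3-folds in char $p$}, Adv. Math. 313 (2017).
\bibitem[CTW17]{CTW17} P.~Cascini, H.~Tanaka, J.~Witaszek, \emph{On log del Pezzo surfaces in large characteristic}, Compos. Math. 153 (2017).
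\bibitem[CTW18]{CTW18} P.~Cascini, H.~Tanaka, J.~Witaszek, \emph{Klt del Pezzo surfaces which are not globally $F$-split}, Int. Math. Res. Not. (2018).
\bibitem[Das15]{Das15} O.~Das, \emph{On strongly $F$-regular inversion of adjunction}, J. Algebra 434 (2015).
\bibitem[GNT19]{GNT19} Y.~Gongyo, Y.~Nakamura, H.~Tanaka, \emph{Rational points on log Fano threefolds over a finite field}, J. Eur. Math. Soc. 21 (2019).
\bibitem[Har98]{Har98} N.~Hara, \emph{Classification of two-dimensional $F$-regular and $F$-pure singularities}, Adv. Math. 133 (1998).
\bibitem[HX15]{HX15} C.~Hacon, C.~Xu, \emph{On the three dimensional minimal model program in positive characteristic}, J. Amer. Math. Soc. 28 (2015).
\bibitem[Igu58]{Igu58} J.~Igusa, \emph{Class number of a definite quaternion with prime discriminant}, Proc. Nat. Acad. Sci. U.S.A. 44 (1958).
\bibitem[Jia26]{Jia26} X.~Jiang, \emph{Boundedness and Kawamata--Viehweg vanishing for threefolds of Fano type in large characteristic}, arXiv:2611.32354.
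\bibitem[KTT+22]{KTT1} T.~Kawakami, T.~Takamatsu, H.~Tanaka, J.~Witaszek, F.~Yobuko, S.~Yoshikawa, \emph{Quasi-$F$-splittings in birational geometry}, arXiv:2208.08016.
\bibitem[KTT+24]{KTT2} T.~Kawakami, T.~Takamatsu, H.~Tanaka, J.~Witaszek, F.~Yobuko, S.~Yoshikawa, \emph{Quasi-$F$-splittings in birational geometry II}, Proc. Lond. Math. Soc. 128 (2024).
\bibitem[Liu26]{Liu26} J.~Liu, \emph{Boundedness of Fano threefolds in large characteristic, I--III}, preprints (2026).
\bibitem[NT20]{NT20} Y.~Nakamura, H.~Tanaka, \emph{A Witt Nadel vanishing theorem for threefolds}, Compos. Math. 156 (2020).
\bibitem[PS14]{PS14} Z.~Patakfalvi, K.~Schwede, \emph{Depth of $F$-singularities and base change of relative canonical sheaves}, J. Inst. Math. Jussieu 13 (2014).
\bibitem[PSZ18]{PSZ18} Z.~Patakfalvi, K.~Schwede, W.~Zhang, \emph{$F$-singularities in families}, Algebr. Geom. 5 (2018).
\bibitem[SS10]{SS10} K.~Schwede, K.~Smith, \emph{Globally $F$-regular and log Fano varieties}, Adv. Math. 224 (2010).
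\bibitem[ST20]{ST20} K.~Sato, S.~Takagi, \emph{General hyperplane sections of threefolds in positive characteristic}, J. Inst. Math. Jussieu 19 (2020).
\bibitem[Tan26]{Tan26} H.~Tanaka, \emph{Frobenius splitting for Fano threefolds}, arXiv:2609.23639.
\bibitem[TY26]{TY26} T.~Takamatsu, S.~Yoshikawa, \emph{Non-quasi-$F$-split canonical affine fourfolds exist in every characteristic}, arXiv:2602.14792.
\bibitem[Wat81]{Wat81} K.-i.~Watanabe, \emph{Some remarks concerning Demazure's construction of normal graded rings}, Nagoya Math. J. 83 (1981).
\bibitem[Wat91]{Wat91} K.-i.~Watanabe, \emph{$F$-regular and $F$-pure normal graded rings}, J. Pure Appl. Algebra 71 (1991).
\bibitem[Wit17]{Wit17} J.~Witaszek, \emph{Effective bounds on singular surfaces in positive characteristic}, Michigan Math. J. 66 (2017).
\bibitem[Xu14]{Xu14} C.~Xu, \emph{Finiteness of algebraic fundamental groups}, Compos. Math. 150 (2014).
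\bibitem[Yob19]{Yob19} F.~Yobuko, \emph{Quasi-Frobenius splitting and lifting of Calabi--Yau varieties in characteristic $p$}, Math. Z. 292 (2019).
\end{thebibliography}
\end{document}
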